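# Finding Adam through Eve in a noisy preferential attachment tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study root finding in a preferential attachment tree observed together with an independent Erdős–Rényi graph $\mathbb G(n,p)$, a model introduced by Crane and Xu. Let the attachment weight be the degree plus $\beta\ge0$, and put $\gamma=1/(2+\beta)$. We prove that confidence sets of bounded size for the root (Adam) exist at every level if and only if $p=o(n^{2\gamma-1}/\log n)$. At this threshold we compute the limit of the optimal success probability with $n^{s+o(1)}$ guesses. The optimal rule extends an idea of Contat, Curien, Lacroix, Lasalle and Rivoirard: Adam may be recognized through his neighbors when his own degree is too small.

## Introduction

Fix $\beta\ge 0$ and let $\gamma=1/(2+\beta)$. The tree $\mathcal T(2)$ is the edge between vertex $1$ (Adam) and vertex $2$ (Eve). Each vertex $j\geq 3$ then picks a parent $\pi(j)=i<j$ with probability proportional to $d_i(j-1)+\beta$, where $d_i(n)$ is the degree of $i$ in $\mathcal T(n)$. The case $\beta=0$ is the Barabási–Albert tree. We write $\mathcal T=\mathcal T(n)$ and observe only
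$$G=\sigma(\mathcal T)\cup\mathbb G(n,p),$$
where the uniform permutation $\sigma$ of $[n]$, the tree and the noise are independent. Let $\mathrm{Succ}_n(K)$ be the largest probability with which a possibly randomized list of at most $K$ vertices, built from $G$, contains $\sigma(1)$.

**Network archaeology with noise.** Without noise, Bubeck, Devroye and Lugosi [BDL17] showed that lists of bounded size reach any confidence level in the Barabási–Albert tree. Banerjee and Huang [BH23] analyzed the ranking by degree. Contat, Curien, Lacroix, Lasalle and Rivoirard [CCLLR24] reached the optimal size $\varepsilon^{-1+o(1)}$ at error $\varepsilon$ by scoring pairs of adjacent vertices.

Crane and Xu [CX24] introduced the noisy model and asked how the size of the list grows with the noise. For $\beta=0$ they obtained bounded lists when $p$ is below $n^{-1/2}$. For uniform attachment, Devroye, Lugosi and Maitra [DLM26] recently obtained bounded lists when $p=o(\log n/n)$. These are sufficient conditions, and we know of no earlier result showing that noise can hide the root of a preferential attachment tree. We locate the threshold for every $\beta\ge0$ and describe the whole transition.

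Let $D_i=\lim_n d_i(n)/n^\gamma$. For $t>0$ and a finite set $A$ spanning $e(A)$ edges of the infinite tree, put
$$\theta_i=\frac{D_i^2}{2t},\qquad f(A)=\sum_{i\in A}(\theta_i-1)+(1-2\gamma)\,e(A),\qquad X_t=\max_{A\ni1}f(A)-\max_{A\not\ni1}f(A).$$
The empty set is allowed.

> **Theorem 1.** Let $p\sim t\,n^{2\gamma-1}/\log n$ with $t\in(0,\infty)$. If $K_n\to\infty$ and $\log K_n/\log n\to s\in[0,1)$, then
> $$\mathrm{Succ}_n(K_n)\longrightarrow\mathbb P(X_t>-s).$$
> For the Barabási–Albert tree, this limit is $\mathbb P(\mathcal N^2>(1-s)t)$, with $\mathcal N$ a standard Gaussian.

> **Corollary 2.** We have $\lim_{K\to\infty}\liminf_n\mathrm{Succ}_n(K)=1$ if and only if $p=o(n^{2\gamma-1}/\log n)$. If $p\gg n^{2\gamma-1}/\log n$, then $\mathrm{Succ}_n(n^s)\to0$ for every $s<1$.

The "if" part of the corollary can also be obtained by ranking degrees. The substance lies in the converse and in the exact limit. The guiding principle is this:

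*Adam is visible when he belongs to a small family that the noise cannot imitate.*

Variational formulas over subgraphs also appear in the general theory of planted subgraphs [MNSSZ23, LPRZ25], which measures the fraction of edges recovered. Here the target is one vertex of a spanning tree. A direct second moment bound is too crude for this, because the bulk of the tree already distinguishes $G$ from pure noise. Section 3 deals with that difficulty.

We use the Pólya urn representation of the tree [BBCS14, Sén21]. Take independent $\psi_k\sim\mathrm{Beta}(1+\beta,\,2k-3+\beta(k-1))$ for $k\ge2$. Set $w_1=S_1=1$, $S_k=S_{k-1}/(1-\psi_k)$ and $w_k=S_k-S_{k-1}$. Given $w$, the parents are independent, and $\pi(j)=i$ with probability $w_i/S_{j-1}$.

The variable $-\log(1-\psi_k)$ has mean $(1-\gamma)/k+O(k^{-2})$ and variance $O(k^{-2})$. Hence almost surely $S_k\sim Zk^{1-\gamma}$ with $Z\in(0,\infty)$. Borel–Cantelli gives $w_k=O(k^{-\gamma}\log k)$, and we have $D_i=w_i/(\gamma Z)$.

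**In Sections 2–4 we condition on such a sequence $w$**, and constants may depend on it. We write $\lambda=np$, $X=X_t$ and $d_i=d_i(n)$. The notation $a\lesssim b$ means $a\le b(\log n)^{O(1)}$, and $\xi\le O_{\mathbb P}(a)$ means that $\xi_+/a$ is tight. Bernstein's inequality gives, with high probability (whp),
$$\max_{i\le n}|d_i/n^\gamma-D_i|=o(1),\qquad d_i\lesssim (n/i)^\gamma\quad\text{for all }i\le n.\tag{1}$$
Summing over intermediate vertices gives, for fixed $r$ and $i<j$,
$$\mathbb P(i\text{ is an ancestor of }j\text{ at distance at most }r)\lesssim i^{-\gamma}j^{\gamma-1}.\tag{2}$$

Let $K_0\geq1$ be the least integer such that $\theta_i\le\gamma/2$ for all $i>K_0$. Charging each edge to its younger endpoint shows that
$$f(A)\le f(A\cap[K_0])-\tfrac32\gamma\,|A\setminus[K_0]|.\tag{3}$$
So both maxima defining $X$ are attained inside $[K_0]$.

## 1. Definition of the packet

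Fix $\delta\in(0,1)$ and an integer $L$. For a vertex $u$ and a set of vertices $A$ of $G$, let
$$z_u=\frac{(\deg_G(u)-\lambda)_+^2}{2\lambda\log n},\qquad \Phi(A)=\sum_{u\in A}(z_u-1-\delta)+(1-2\gamma)\,\mathrm{rk}(A),$$
where $\mathrm{rk}(A)$ is the number of edges in a spanning forest of $G[A]$. The packet $\mathcal P$ is the union of all sets $A$ such that
$$|A|\le L\qquad\text{and}\qquad \Phi(A)\ge\max_{|B|\le L}\Phi(B)-s.$$
It can be computed in time $n^{O(L)}$.

Here is the heuristic. An old vertex $i$ has score close to $\theta_i$, and noise gives a vertex such a score with probability about $n^{-\theta_i}$. A family $A$ therefore has about $n^{|A|}p^{e(A)}n^{-\sum\theta_i}\approx n^{-f(A)}$ imitations. Adam's degree alone leaves about $n^{1-\theta_1}$ candidates, but his neighbors reduce this number. Indeed, adding $\{1\}$ or $\{1,2\}$ to the best set avoiding $1$ shows that
$$X\ge\theta_1-1+\min\{(\theta_2-2\gamma)_+,\,1-2\gamma\}.$$
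The last term is the help provided by Eve, as in [CCLLR24]. When $\beta>0$, it is positive as soon as $\theta_2>2\gamma$.

## 2. The packet is small and contains Adam

> **Proposition 3 (The packet works).** Suppose $L\ge K_0$. There is $K<\infty$ such that whp $|\mathcal P|\le K+n^{s-\delta/4}$, and $\sigma(1)\in\mathcal P$ whenever $X>-s+\delta(L+1)$.

*Proof.* We may take $\sigma$ to be the identity. Let $\zeta=(\delta/12)^2$. By (1), we can choose $K\ge K_0$ so that whp $d_u^2\le2\zeta\lambda\log n$ for all $u>K$, and all tree degrees are at most $\lambda$. Condition on such a tree. For $u>K$ and fixed $x\in[0,2]$, Bernstein's inequality gives
$$\mathbb P\Big(d_u+L+\mathrm{Bin}(n,p)\ge\lambda+\sqrt{2x\lambda\log n}\Big)\le n^{-(\sqrt x-\sqrt\zeta)_+^2+o(1)}\le n^{-x+\delta/4+o(1)}.\tag{4}$$
In particular, whp $z_u<2$ for all $u>K$.

Consider sets $A=A_0\cup A_1$ of size at most $L$, with $A_0=A\cap[K]$ and $|A_1|=k\ge1$. Extend a spanning forest of $G[A_0]$ to one of $G[A]$ by $e$ edges. Each of these edges meets $A_1$, and
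$$g(A):=\Phi(A)-\Phi(A_0)=\sum_{u\in A_1}(z_u-1-\delta)+(1-2\gamma)e.$$

For given $A_0,k,e$, the expected number of choices of $A_1$ and of these edges is $O(n^kp^e)$. To see this, list $A_1$ in order of arrival. A noise edge contributes a factor $p$. A tree edge joins a vertex of $A_1$ to its parent, which has already been listed, so it leaves at most $\lambda=np$ choices for that vertex instead of $n$.

The noise edges from $A_1$ to the complement of $A$ are independent of these edges, and independent for different vertices of $A_1$. Round each $z_u$ down to a multiple $x_u$ of $\delta/4$. If $g(A)\ge-s$, then
$$\sum_{u\in A_1}(x_u-1-3\delta/4)+(1-2\gamma)e\ge-s.$$
By (4), the expected number of sets with these data is at most
$$n^{k-(1-2\gamma)e-\sum(x_u-\delta/4)+o(1)}\le n^{s-k\delta/2+o(1)}.$$
There are boundedly many possible data. So whp at most $n^{s-\delta/3}$ sets $A\not\subset[K]$ satisfy $g(A)\ge-s$. Every vertex of $\mathcal P\setminus[K]$ lies in such a set, which proves the size bound.

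The same count with $s=0$ shows that whp $\Phi(A)\le\Phi(A\cap[K])$ for all $|A|\le L$. Since $p\to0$, whp no noise edge lies inside $[K]$, and $z_i\to\theta_i$ in probability for $i\le K$. Thus $\Phi(A)=f(A)-\delta|A|+o(1)$ for $A\subset[K]$. Taking maxima over sets of size at most $L$,
$$\max_{A\ni1}\Phi(A)-\max_{A\not\ni1}\Phi(A)\ge X-\delta L-o(1).$$
When the left side is at least $-s$, Adam is in $\mathcal P$. ∎

## 3. Only the top of the tree matters

Fix $\eta\in(0,1/4)$ and $\varepsilon\in(0,\gamma/4)$, and let $M=\lfloor n^\varepsilon\rfloor$. For $1\le m\le n$, define
$$C_m=\{1\}\cup\{2\le j\le m\vee M:\pi(j)\le m\},\qquad W_m=C_m\cup\{j>m\vee M:\pi(j)\in C_m\}.$$
The set $W_m$ spans a subtree. It contains $[m]$ and all children of $[m]$, and it lies within distance $2$ of $[m]$. If $m\ge M$, then $C_m=[m]$. By (2),
$$\mathbb E|W_m|\lesssim n^\gamma m^{1-\gamma}.\tag{5}$$

Take exponents $1=x_0>x_1>\dots>x_k>0$, one of which is $\varepsilon$, and put $m_\ell=\lfloor n^{x_\ell}\rfloor$. The sets $W_{m_\ell}$ decrease with $\ell$. Let $F_\ell$ be the forest of edges $\{j,\pi(j)\}$ with $j\in W_{m_{\ell-1}}\setminus W_{m_\ell}$.

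Put $\rho=\eta p/k$ and define $p'\in[(1-\eta)p,p]$ by $1-p=(1-p')(1-\rho)^k$. With independent noises, set
$$\Gamma_\ell=\sigma(F_\ell)\cup\mathbb G(n,\rho),\qquad\Gamma_{\rm top}=\sigma(\mathcal T[W_{m_k}])\cup\mathbb G(n,p').$$
The union of these layers is $G$. We give the observer every layer separately, as well as $\mathcal T$.

Let $Y_\ell=(\Gamma_1,\dots,\Gamma_\ell)$. Write $\sigma_W$ for the restriction of $\sigma$ to $W$, and $\mathbb P(\xi\mid\cdot)$ for the conditional probability of the value actually taken by $\xi$. Define
$$h_\ell=\log\frac{\mathbb P(\sigma_{W}\mid\mathcal T,Y_\ell)}{\mathbb P(\sigma_{W}\mid\mathcal T)},\qquad W=W_{m_\ell}.$$

> **Proposition 4 (The lower layers carry bounded information).** The exponents can be chosen so that $h_k\le O_{\mathbb P}(1)$.

The proof is an induction over the layers. What has been learned so far amounts to knowing the labels of a few vertices. These vertices are scattered at random, so most are far apart, and an isolated known vertex reveals very little in the next layer.

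### 3.1. Three information estimates

Let $\mathrm D$ denote relative entropy. If $\nu,\nu',U$ are laws on a finite set and $\xi\sim\nu$, then for $u>0$,
$$\mathbb P\Big(\log\frac{\nu'(\xi)}{\nu(\xi)}>u\Big)\le e^{-u},\tag{6}$$
$$\mathbb P\Big(\log\frac{\nu'(\xi)}{U(\xi)}>u\,(\mathrm D(\nu\|U)+2)\Big)\le\frac2u.\tag{7}$$
The first bound is Markov's inequality. The second follows from the first and from $\mathbb E\log_+(\nu(\xi)/U(\xi))\le\mathrm D(\nu\|U)+1$.

**Lemma 4.1** ([BCLM11, Proposition 21]; [CS26], theorem on weighted block shuffles). *Let $\mu$ be a law on injections $W\to[n]$, and let $U$ be the uniform one. Let $S\subset W$ be a random set with $\mathbb P(v\in S)\le q$ for all $v$. Then the marginals on $S$ satisfy $\mathbb E\,\mathrm D(\mu_S\|U_S)\le2q\,\mathrm D(\mu\|U)$.*

The cited result concerns permutations and has the constant $\max_{v\ne v'}\mathbb P(S\cap\{v,v'\}\ne\varnothing)\le2q$. It applies after extending $\mu$ uniformly to a permutation.

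A random map $\xi:B\to[n]$ is *pinned on $P$* if $\xi_P$ is deterministic. It is *$c$-spread outside $P$* if $\mathbb P(\xi_I=y)\le(c/n)^{|I|}$ for all $I\subset B\setminus P$ and all $y$. The next lemma is a version of the density-restoring partition of Göös, Pitassi and Watson [GPW17].

**Lemma 4.2 (Pinning).** *Let $\nu\ll U$ be laws on maps $B\to[n]$, with $U$ being $6$-spread. The support of $\nu$ can be split into cells, each with a set $P\subset B$, such that $\nu$ conditioned on the cell is pinned on $P$ and $20$-spread outside $P$. With probability at least $1-2e^{-u}$, the cell of $\xi\sim\nu$ satisfies*
$$|P|\le\log(\nu(\xi)/U(\xi))+2u.$$

*Proof.* Let $\Omega$ be the part of the support not yet assigned to a cell. Choose $(P,y)$ with $|P|$ maximal such that $\nu(\xi_P=y\mid\Omega)\ge(20/n)^{|P|}$; the empty set qualifies. Remove the cell $\mathcal C=\Omega\cap\{\xi_P=y\}$ and repeat. Maximality gives the spread property.

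Since $U(\mathcal C)\le(6/n)^{|P|}$ and $20/6>e$,
$$e^{|P|}\le\frac{\nu(\mathcal C)}{U(\mathcal C)\,\nu(\Omega)}.$$
The sets $\Omega$ are nested, so the one at which $\xi$ is removed has mass below $e^{-u}$ with probability at most $e^{-u}$. Finally, (6) applied within $\mathcal C$ gives $\nu(\mathcal C)/U(\mathcal C)\le e^u\nu(\xi)/U(\xi)$ with probability at least $1-e^{-u}$. ∎

**Lemma 4.3 (A forest with distant pins).** *For each $u>0$ there is an even integer $r$ such that the following holds for large $n$. Let $F$ be a forest with $N$ edges and maximum degree $\Delta$, and assume $\Lambda:=n\rho\ge\Delta^2n^u$. Let $\tau$ be a random injection of its vertices into $[n]$, pinned on $P$ and $20$-spread outside $P$. Let $b$ be the number of vertices of $P$ within distance $r$ of another vertex of $P$. With $Q$ the law of $\mathbb G(n,\rho)$,*
$$\mathrm D\big(\mathrm{Law}(\tau(F)\cup\mathbb G(n,\rho))\,\big\|\,Q\big)=O\Big(\frac{N^2}{n\Lambda}+\sum_{v\in P}\frac{\deg_F(v)^2}{\Lambda}+b\log n+1\Big).$$

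*Proof.* Suppose first that $b=0$, and let $\tau'$ be an independent copy of $\tau$. By Jensen's inequality, the divergence is at most the logarithm of the second moment of the likelihood ratio under $Q$. That moment is
$$\mathbb E\,\rho^{-|\tau(F)\cap\tau'(F)|}\le\sum_{S\subset E(F)}\rho^{-|S|}\,\mathbb P\big(\tau(S)\subset\tau'(F)\big).$$
Fix $\tau'$. On the event $\tau(S)\subset\tau'(F)$, the map $\varphi=(\tau')^{-1}\circ\tau$ embeds $S$ in $F$ and fixes the pins. Each such $\varphi$ has probability at most $(20/n)^{|V(S)\setminus P|}$.

Factorize over the components of $S$. The moment is then at most $\exp(\Sigma)$, where $\Sigma$ is a sum over pairs consisting of a subtree of $F$ and an embedding of it in $F$ fixing the pins. A subtree with $e\ge1$ edges and $j$ pins has weight
$$\rho^{-e}(20/n)^{e+1-j}\le20\,n^{j-1}(20/\Lambda)^e.$$
Once one oriented edge and its image are chosen, there are at most $4^e\Delta^{2(e-1)}$ such pairs. Put $x=80\Delta^2/\Lambda\le80n^{-u}$. There are three cases.

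- For $j=0$, the first edge and its image have at most $4N^2$ choices. The contribution is $O(N^2/(n\Lambda))$.
- For $j=1$, start at the pin $v$, which gives $\deg_F(v)^2$ choices. The contribution is $O(\sum_{v\in P}\deg_F(v)^2/\Lambda)$.
- For $j\ge2$, the balls of radius $r/2$ around the pins are disjoint, so $e\ge rj/2$. The contribution is at most $20\sum_{e\ge r}(xn^{2/r})^e=o(1)$, provided $r>2/u$.

For general $b$, delete at most $b$ edges so that the $b$ offending pins lie in distinct components. The previous case applies to the remaining forest. Appending the images of the deleted edges to the observation adds at most $2b\log n$ to the divergence, when their reference law is independent and uniform.

By data processing, the resulting bound holds for the full graph relative to the law $Q'$ of $\mathbb G(n,\rho)$ with these uniform edges added. Since $dQ'/dQ\le\rho^{-b}\le n^b$, replacing $Q'$ by $Q$ costs at most $b\log n$ more. ∎

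### 3.2. Removing one layer

**Lemma 4.4.** *Write $x=x_{\ell-1}$ and $x'=x_\ell$. Suppose $h_{\ell-1}\le O_{\mathbb P}(n^y)$ with $y\ge0$. Then $h_\ell\le O_{\mathbb P}(n^{y'})$ for every $y'\ge0$ that strictly exceeds*
$$y-(1-\gamma)(x-x'),\qquad 2y-x,\qquad y-2\gamma x',\qquad(2-2\gamma)x-1,\tag{8}$$
*and that also strictly exceeds $(1-2\gamma)x'$ if $x'\ge\varepsilon$.*

*Proof.* Abbreviate $m=m_{\ell-1}$, $m'=m_\ell$, $W=W_m$, $W'=W_{m'}$, $Y=Y_{\ell-1}$, $F=F_\ell$ and $\Gamma=\Gamma_\ell$. Let $r$ be given by Lemma 4.3 with $u=\gamma x'$.

**The remaining randomness.** Let $\mathcal F$ be generated by $W$ and the parents of the vertices outside $W$. It determines $C_m=W\cap[m\vee M]$ and $F_1,\dots,F_{\ell-1}$. Indeed, assigning $j\notin W$ to a layer involves its grandparent only if $m<M<j$ and $\pi(j)\le M$, and in that case $\pi(j)\notin W$.

Hence the law $\mu$ of $\sigma_W$ given $(\mathcal T,Y)$ depends only on $(\mathcal F,Y)$. No edge of an earlier layer touches $[m]$, so $\mu$ is invariant under permutations of the coordinates in $[m]$.

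Given $(\mathcal F,Y,\sigma)$, the parents of the vertices of $W$ are independent:

- the tree $\mathcal T(m)$ has its original law;
- each vertex of $C_m\setminus[m]$ chooses its parent in $[m]$, proportionally to $w$;
- each vertex of $W\setminus C_m$ chooses its parent in $C_m$, proportionally to $w$.

Let $\alpha(v)$ be the first vertex of $[m]$ on the path from $v$ to $1$. For $v\in W\setminus[m]$, it equals $i$ with probability $w_i/S_m$, independently of $\mathcal T(m)$.

Put $\omega(i)=w_i/S_m+1/m\lesssim i^{-\gamma}m^{\gamma-1}$ for $i\le m$, and
$$q_1=\sum_{i\le m}\omega(i)\mathbf 1\{\mathrm{dist}(i,[m'])\le r+2\},\qquad q_2=\sum_{i,j\le m}\omega(i)\omega(j)\mathbf 1\{\mathrm{dist}(i,j)\le r\}.$$
We apply (2), summing over the last common ancestor $a$ of $i$ and $j$ in the case of $q_2$. Since $\gamma\le1/2$,
$$\mathbb Eq_1\lesssim(m'/m)^{1-\gamma},\qquad\mathbb Eq_2\lesssim\sum_{a\le m}(a^{-\gamma}m^{\gamma-1})^2\lesssim1/m.\tag{9}$$

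**Step 1: what the earlier layers say about $W'$.** We claim that
$$h':=\log\frac{\mathbb P(\sigma_{W'}\mid\mathcal T,Y)}{\mathbb P(\sigma_{W'}\mid\mathcal T)}\le O_{\mathbb P}(n^{y'}).\tag{10}$$
Let $U$ be uniform on injections $W\to[n]$, and let $E=\{\mu\le e^{Rn^y}U\}$. For large $R$, with probability arbitrarily close to one, $\sigma_W\in E$ and $\mu(E)\ge1/2$. In that case $\tilde\mu=\mu(\cdot\mid E)$ satisfies $\mathrm D(\tilde\mu\|U)\le Rn^y+1$.

The law $\tilde\mu$ is invariant under permutations of $[m]$. We may therefore replace $W'$ by its image under an independent uniform permutation of $[m]$ when computing $\mathrm D(\tilde\mu_{W'}\|U_{W'})$. Every $v\in W'$ has $\mathrm{dist}(\alpha(v),[m'])\le2$. So, given $(\mathcal F,Y)$, each vertex lies in that image with probability at most $\mathbb Eq_1$.

By Lemma 4.1, the conditional mean of this divergence is at most $2\,\mathbb Eq_1\,(Rn^y+1)$. Now (9) and (7), with $\nu=\tilde\mu_{W'}$ and $\nu'=\mu_{W'}$, give (10).

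**Step 2: pinning.** Let $B=W\setminus W'$. Let $\nu$ be the law of $\sigma_B$ given $(\mathcal T,Y,\sigma_{W'})$, and let $U'$ be uniform on injections $B\to[n]\setminus\sigma(W')$. By (5), whp $|W'|\le n/2$. Then $U'$ is $6$-spread, because $a(a-1)\cdots(a-j+1)\ge(a/e)^j$. Moreover, by (6),
$$\log(\nu(\sigma_B)/U'(\sigma_B))=h_{\ell-1}-h'\le O_{\mathbb P}(n^y).$$

Apply Lemma 4.2. Its partition depends only on $(\mathcal F,W',Y,\sigma_{W'})$. Let $\iota$ be an independent uniform permutation of $[m]\setminus W'$, extended by the identity to $B$. By invariance, $\sigma_B\circ\iota$ has conditional law $\nu$ and is conditionally independent of $\iota$.

Let $P_0$ be the set of pins of the cell containing $\sigma_B\circ\iota$. Let $\mathcal B$ be generated by this cell and $(\mathcal T,Y,\sigma_{W'},\iota)$. Given $\mathcal B$, the map $\sigma_B$ is pinned on $P=\iota(P_0)$ and $20$-spread outside $P$. Also $|P|\le O_{\mathbb P}(n^y)$.

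**Step 3: few pins are close.** Let $b_0$ count the vertices of $P$ within distance $r$ of another vertex of $P\cup W'$. Condition on
$$(\mathcal F,\ \mathcal T(m),\ W',\ Y,\ \sigma_{W'},\ \sigma_B\circ\iota).$$
This determines $P_0,q_1,q_2$ and leaves $\iota$ uniform. The parents of the vertices of $B\setminus[m]$ remain independent. Each is chosen proportionally to $w$ in a set containing $[m]\setminus W'$.

By (9), whp $q_1\le1/2$. Then $[m]\setminus W'$ has at least $m/2$ elements and weight at least $S_m/2$. Each of these parents therefore equals a given $i$ with probability at most $2w_i/S_m$, which is $\lesssim1/m$ if $i>m$.

It follows that for $v\in P_0$, we have $\alpha(\iota v)=i$ with probability at most $4\omega(i)$. For distinct $v,v'\in P_0$, the paths from $\iota v$ and $\iota v'$ to $[m]$ meet outside $[m]$ with probability $\lesssim1/m$. The probability that they do not, and that they end at $i$ and $j$, is at most $16\,\omega(i)\omega(j)$.

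Finally, if $\iota v$ is within distance $r$ of $W'$, then $\alpha(\iota v)$ is within distance $r+2$ of $[m']$. The conditional mean of $b_0$ is thus
$$\lesssim|P|^2(q_2+1/m)+|P|\,q_1.$$
By (9) and the first two terms of (8), $b_0\log n\le O_{\mathbb P}(n^{y'})$.

**Step 4: the new layer.** Given $\mathcal B$, apply Lemma 4.3 to $F$, with pins at its vertices in $P\cup W'$. Each component of $F$ contains exactly one vertex of $W'$, so $b\le2b_0$.

All vertices of $F$ are larger than $m'$. By (1), whp $\Delta^2/\Lambda\lesssim(m')^{-2\gamma}$, so the lemma applies. The pins in $P$ contribute at most $|P|\Delta^2/\Lambda$, which is controlled by the third term of (8). By (5), $N^2/(n\Lambda)$ is controlled by the fourth term.

It remains to bound the contribution of the pins in $W'$.

- If $x'\ge\varepsilon$, these pins are children of $[m']$. By (1), their contribution is whp $\lesssim\sum_{v>m'}v^{-2\gamma}\mathbf 1\{\pi(v)\le m'\}$. By (2), this sum has mean $\lesssim(m')^{1-2\gamma}$.
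- Otherwise $m\le M$. An edge of $F$ leaving $W'$ then ends in $[M]$, since all children larger than $M$ of a vertex of $C_{m'}$ belong to $W'$. The contribution is at most $M^2/\Lambda=o(1)$.

Hence $\mathrm D(\mathrm{Law}(\Gamma\mid\mathcal B)\|Q)\le O_{\mathbb P}(n^{y'})$. Bayes' formula gives
$$h_\ell=h'+\log\frac{\mathbb P(\Gamma\mid\mathcal T,Y,\sigma_{W'})}{Q(\Gamma)}+\log\frac{Q(\Gamma)}{\mathbb P(\Gamma\mid\mathcal T,Y)}.$$
The three terms are bounded by (10), (7) and (6), respectively. ∎

### 3.3. Proof of Proposition 4

Let $a=1-3\gamma/2$, $a'=1-5\gamma/4$ and $x_*=\varepsilon(1-a/a')>0$. Define the continuous function
$$y(x)=ax\ \text{ on }[\varepsilon,1],\qquad y(x)=a'(x-x_*)\ \text{ on }[x_*,\varepsilon].$$
Choose $x_1\in(\varepsilon,1)$ with $ax_1>1-2\gamma$. Since $h_0=0$, Lemma 4.4 gives $h_1\le O_{\mathbb P}(n^{y(x_1)})$.

Descend from $x_1$ to $x_k=x_*$, passing through $\varepsilon$, in steps shorter than $\gamma x_*/2$. At each step, $y'=y(x')$ is admissible for $y=y(x)$. Indeed, $y'>y-\gamma x_*/2$, and:

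- both slopes of $y(\cdot)$ are smaller than $1-\gamma$;
- $2y-x\le y-3\gamma x_*/2$, because $y\le ax$;
- $y-2\gamma x'\le y-2\gamma x_*$;
- $(2-2\gamma)x-1$ is at most $y-\gamma/2$ if $x\ge\varepsilon$, and is negative otherwise;
- $(1-2\gamma)x'<ax'$.

Since $y(x_*)=0$, the proposition follows by induction. ∎

## 4. Adam is lost when $X<-s$

> **Proposition 5 (No list does better).** For any list of at most $n^{s+o(1)}$ vertices built from $G$, the probability that it contains $\sigma(1)$ and that $X<-s$ tends to zero.

Given $w$, the variable $X$ takes finitely many values. Choose $\delta\in(0,\gamma/6)$ so that $X<-s$ implies $X+4\delta K_0<-s-\delta$. Next choose $\eta\in(0,1/4)$ so that
$$\frac{\theta_i+\eta\sqrt{2\theta_i}}{(1-\eta)^2}\le\theta_i+\frac\delta2\quad\text{for all }i.\tag{11}$$
Finally choose $\varepsilon<\min(\gamma/4,\delta,\eta^2/3)$, and take the layers of Proposition 4. Write $C=C_{m_k}\subset[M]$ and $W=W_{m_k}$.

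The law of $(\mathcal T,\sigma_W,\Gamma_{\rm top},Y_k)$ has density $e^{h_k}$ with respect to the law in which $Y_k$ is resampled independently given $\mathcal T$. By Proposition 4, events of vanishing probability under the latter law also have vanishing probability under the former. It therefore suffices to treat randomized lists built from $(\mathcal T,\Gamma_{\rm top})$.

Condition on a tree satisfying (1) and $|W|\le n^{\gamma+\varepsilon}$, which holds whp by (5). The tree $\mathcal T[W]$ consists of $\mathcal T[C]$ together with $b_i\le d_i$ leaves attached to each $i\in C$.

### 4.1. Replacing degrees by colors

Reveal a uniform set $V$ of size $\lfloor\eta n\rfloor$ that contains $\sigma(C)$ and avoids $\sigma(W\setminus C)$. Given $V$, the map $\sigma_C$ is a uniform injection into $V$, and the leaves are placed independently of it and uniformly in $V^c$. Edges inside $V^c$ are pure noise and can be ignored.

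For $u\in V$, let $R_u$ be its set of neighbors in $V^c$. Let $\nu_0$ be the law of a $p'$-random subset of $V^c$.

**Lemma 5.1.** *There are laws $\tilde\nu_i\le2n^{\theta_i+\delta}\nu_0$, for $i\in C$, with the following property. Given $V$ and $\sigma_C$, up to $o(1)$ in total variation, the sets $R_u$ are independent, with law $\tilde\nu_i$ if $u=\sigma(i)$ and law $\nu_0$ if $u\notin\sigma(C)$.*

*Proof.* Adding $j$ distinct uniform points to a $p'$-random subset of an $N$-element set changes its law by at most $j/\sqrt{Np'}$ in total variation. Indeed, the $\chi^2$-divergence is $\mathbb E(p')^{-J}-1\le\exp(j^2/(Np'))-1$, where $J$ is the hypergeometric overlap of two independent choices of the points.

Let $\nu_i$ be the law of a $\nu_0$-set with $b_i$ distinct uniform points of $V^c$ added. Expose the leaves of the vertices $i\in C$ in turn, and let $H$ be the set of labels already used. The true leaves of $i$ avoid $H$, whereas under $\nu_i$ a number $j$ of the added points fall in $H$, with $\mathbb Ej=b_i|H|/|V^c|$.

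Given $j$, couple the other $b_i-j$ points. Apply the preceding bound once in $H$ and once in the set of unused labels, which has at least $n/2$ elements. The conditional law of $R_{\sigma(i)}$ is then within $O(b_i\sqrt{|W|/(n\lambda)})$ of $\nu_i$. Summing over $i$, the total error is
$$O\big(|W|^{3/2}/\sqrt{n\lambda}\big)=o(1),$$
since $\gamma\le1/2$ and $\varepsilon<1/8$.

Now put $n'=|V^c|$ and $b=b_i$. Under $\nu_i$ we have $|R|=b+\xi$ with $\xi\sim\mathrm{Bin}(n'-b,p')$. By Bernstein's inequality, $\xi-\mathbb E\xi\le\eta\sqrt{\lambda\log n}$ except with probability $n^{-\eta^2/3}$. On that event, using $\log z\le z-1$, then (1) and (11),
$$\log\frac{\nu_i(R)}{\nu_0(R)}=\sum_{j=0}^{b-1}\log\frac{|R|-j}{(n'-j)p'}\le\frac{b(b+1)/2+b\eta\sqrt{\lambda\log n}}{(n'-b)p'}\le(\theta_i+\delta)\log n.$$
Let $\tilde\nu_i$ be $\nu_i$ conditioned on that event. This costs at most $Mn^{-\eta^2/3}=o(1)$ in total. ∎

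Put $c_i=n^{-\theta_i-2\delta}$. Then $\sum_{i\in C}c_i\tilde\nu_i\le2Mn^{-\delta}\nu_0\le\nu_0/2$ for large $n$. So there is a law $\tilde\nu_0$ such that
$$\nu_0=\sum_{i\in C}c_i\tilde\nu_i+\Big(1-\sum_{i\in C} c_i\Big)\tilde\nu_0.$$
Give $\sigma(i)$ the color $i$. Independently, give every other vertex of $V$ the color $i\in C$ with probability $c_i$, and the color $0$ otherwise. The sets $R_u$ of Lemma 5.1 can be generated from these colors. We may therefore assume that the observer sees only the colors and the graph on $V$.

### 4.2. Counting imitations

Let $Q$ now be the law of independent colors, with probabilities $c_i$, together with a $p'$-random graph on $V$. Given $\sigma_C=\tau$, the observation has density
$$\mathcal L_\tau=\prod_{i\in C}\frac{\mathbf 1\{\tau(i)\text{ has color }i\}}{c_i}\prod_{e\in\mathcal T[C]}\frac{\mathbf 1\{\tau(e)\text{ is present}\}}{p'}$$
with respect to $Q$. Let $\Xi$ be the average of $\mathcal L_\tau$ over all injections $\tau:C\to V$. Let $\Xi_1$ be the part of this average coming from $\tau(1)=\sigma(1)$. The posterior probability of Adam's true label is $\Xi_1/\Xi$.

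**Upper bound on $\Xi_1$.** If $\mathcal L_\tau>0$, the colors forbid $\tau(i)=\sigma(j)$ for $i\ne j$. So $\tau$ agrees with $\sigma$ on some set $A\ni1$ and sends $C\setminus A$ outside $\sigma(C)$. For such $\tau$, the mean of $\mathcal L_\tau$ given $\sigma_C$ is $(p')^{-e(A)}\prod_{i\in A}c_i^{-1}$. Thus, for large $n$,
$$\mathbb E\,\Xi_1\le\sum_{1\in A\subset C}\Big(\frac2{|V|}\Big)^{|A|}(p')^{-e(A)}\prod_{i\in A}c_i^{-1}\le\sum_{1\in A\subset C}n^{f(A)+3\delta|A|}.$$
By (3) and $3\delta\le\gamma/2$, this is at most
$$2^{K_0}(1+n^{-\gamma})^M\,n^{\max_{A\ni1}f(A)+3\delta K_0}.$$
Here $(1+n^{-\gamma})^M\to1$.

**Lower bound on $\Xi$.** Let $A\subset[K_0]$ maximize $f$, and let $\Xi^A$ be the average of $\mathcal L_\tau$ over the injections that agree with $\sigma$ on $A$. Then $\Xi\ge n^{-|A|}\Xi^A$. Given $\sigma_A$, the observation has density $\Xi^A$ with respect to $Q$. Hence
$$\mathbb E[1/\Xi^A\mid\sigma_A]=Q(\Xi^A>0)\le(p')^{e(A)}\prod_{i\in A}c_i\le n^{-f(A)-|A|}.$$

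Markov's inequality, applied to both bounds, shows that whp
$$\Xi_1/\Xi\le n^{\min(X,0)+4\delta K_0}.$$
If $X<-s$, this is at most $n^{-s-\delta}$. In a list of $n^{s+o(1)}$ labels, those with such a small posterior probability have total posterior mass $o(1)$. This proves Proposition 5. ∎

## 5. Proof of the main results

We no longer condition on $w$.

*Proof of Theorem 1.* Use the packet, truncated to $K_n$ vertices. Proposition 3 gives
$$\liminf_n\mathrm{Succ}_n(K_n)\ge\mathbb P\big(K_0\le L,\ X>-s+\delta(L+1)\big).$$
Letting $\delta\to0$ and then $L\to\infty$, the right side tends to $\mathbb P(X>-s)$. Proposition 5 gives $\limsup_n\mathrm{Succ}_n(K_n)\le\mathbb P(X\ge-s)$.

It remains to show that $\mathbb P(X=-s)=0$. The variable $\psi_2=D_2/(D_1+D_2)$ has a density and is independent of $(D_1+D_2,D_3,D_4,\dots)$. Fix finite sets $A\ni1$ and $A'\not\ni1$, and values for $e(A)$ and $e(A')$. Then $f(A)-f(A')$ is a nonconstant polynomial in $\psi_2$, so it equals $-s$ with probability zero. A countable union bound proves the claim.

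When $\beta=0$, we have $1-2\gamma=0$, so $X=\theta_1-1$. By [PRR17], as recalled in [CCLLR24], $D_1/2$ is the product of a uniform variable on $[0,1]$ and an independent variable of density $\frac4{\sqrt\pi}z^2e^{-z^2}$. Its density is therefore $\frac2{\sqrt\pi}e^{-z^2}$ on $(0,\infty)$. Hence $\theta_1$ has the law of $\mathcal N^2/t$. ∎

*Proof of Corollary 2.* The observer can add noise, so $\mathrm{Succ}_n(K)$ is nonincreasing in $p$.

As $t\to0$, we have $\mathbb P(X_t>0)\ge\mathbb P(D_1^2>2t)\to1$. So if $p=o(n^{2\gamma-1}/\log n)$, then $\mathrm{Succ}_n(K_n)\to1$ for every $K_n\to\infty$. A diagonal argument turns this into the statement for fixed $K$.

Conversely, it suffices to show that $\mathbb P(X_t<0)>0$ for every $t>0$. Delete the edge $\{1,2\}$. By the Pólya urn, the fraction of vertices on Adam's side tends to a Beta variable $B$. Indexed by its own size, that side grows independently of $B$. Its limit degrees are therefore $B^\gamma$ times an almost surely bounded sequence independent of $B$.

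With positive probability, then, every vertex on Adam's side has $\theta_i<2\gamma$. On this event, removing that side from any set $A\ni1$ strictly increases $f$, as one sees by charging each removed edge to its endpoint farther from Eve. Hence $X_t<0$.

Finally, $X_t=\theta_1-1$ as soon as $\max_i\theta_i<2\gamma$. So $X_t\to-1$ almost surely as $t\to\infty$, and the last assertion follows from Theorem 1 and monotonicity. ∎

## References

- [BBCS14] N. Berger, C. Borgs, J. Chayes and A. Saberi. Asymptotic behavior and distributional limits of preferential attachment graphs. *Ann. Probab.* 42 (2014).
- [BCLM11] F. Barthe, D. Cordero-Erausquin, M. Ledoux and B. Maurey. Correlation and Brascamp–Lieb inequalities for Markov semigroups. *Int. Math. Res. Not.* (2011).
- [BDL17] S. Bubeck, L. Devroye and G. Lugosi. Finding Adam in random growing trees. *Random Structures Algorithms* 50 (2017).
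- [BH23] S. Banerjee and X. Huang. Degree centrality and root finding in growing random networks. *Electron. J. Probab.* 28 (2023).
- [CCLLR24] A. Contat, N. Curien, P. Lacroix, E. Lasalle and V. Rivoirard. Eve, Adam and the preferential attachment tree. *Probab. Theory Related Fields* (2024); arXiv:2303.04752.
- [CS26] P. Caputo and J. Salez. Entropy factorization via curvature. *J. Funct. Anal.* 291 (2026), 111498.
- [CX24] H. Crane and M. Xu. Root and community inference on the latent growth process of a network. *J. R. Stat. Soc. Ser. B* (2024); arXiv:2107.00153.
- [DLM26] L. Devroye, G. Lugosi and N. Maitra. Finding Adam in noisy trees. arXiv:2607.18201.
- [GPW17] M. Göös, T. Pitassi and T. Watson. Query-to-communication lifting for BPP. *FOCS* (2017).
- [LPRZ25] D. Lee, F. Pernice, A. Rajaraman and I. Zadik. The fundamental limits of recovering planted subgraphs. arXiv:2503.15723.
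- [MNSSZ23] E. Mossel, J. Niles-Weed, Y. Sohn, N. Sun and I. Zadik. Sharp thresholds in inference of planted subgraphs. arXiv:2302.14830.
- [PRR17] E. Peköz, A. Röllin and N. Ross. Joint degree distributions of preferential attachment random graphs. *Adv. Appl. Probab.* 49 (2017).
- [Sén21] D. Sénizergues. Geometry of weighted recursive and affine preferential attachment trees. *Electron. J. Probab.* 26 (2021).
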